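# Gaussian fluctuations of the empirical cost of optimal incomplete transportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L_p$ cost of transporting a probability $P$ on $\mathbb R^d$ to its empirical measure when a fraction $\alpha$ of the empirical mass may be left unused. For the uniform law on the cube, del Barrio and Matrán showed that the corresponding distance is $O_P(n^{-1/d})$. We consider any density on a convex body that is bounded away from zero and infinity. For all $d\ge1$, $p\ge1$ and $\alpha\in(0,1)$ we prove a strong law for the rescaled cost, exact variance asymptotics, and a central limit theorem with Berry–Esseen rate $n^{-1/2}$. The key fact is that the influence of a sample point on the optimal dual variables decays at a stretched exponential rate.

## 1. Introduction

Let $P$ and $Q$ be Borel probabilities on $\mathbb R^d$ and fix $p\ge1$. If moving a unit of mass from $x$ to $y$ costs $|x-y|^p$, the least cost of turning $P$ into $Q$ is
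$$\mathcal W_p^p(P,Q)=\min_\pi\int|x-y|^p\,d\pi(x,y),$$
where $\pi$ runs over the couplings of $P$ and $Q$. Write $P_n$ for the empirical measure of i.i.d. points $X_1,\dots,X_n$ with law $P$. For the uniform law on $[0,1]^d$, the distance $\mathcal W_p(P_n,P)$ has order $n^{-1/2}$ if $d=1$, $(\log n/n)^{1/2}$ if $d=2$, and $n^{-1/d}$ if $d\ge3$; see Ajtai, Komlós and Tusnády [1] and Talagrand [22].

In *incomplete* transportation, developed by Caffarelli and McCann [7], Figalli [14] and Álvarez-Esteban et al. [2], more mass is available than is needed. The surplus is described by trimmings.

**Definition 1.1.** For $\alpha\in[0,1)$, the set $\mathcal R_\alpha(Q)$ of $\alpha$-trimmings of $Q$ consists of the probabilities $R$ with $R\le Q/(1-\alpha)$. We put $\mathcal W_p(\mathcal R_\alpha(Q),P)=\min_{R\in\mathcal R_\alpha(Q)}\mathcal W_p(R,P)$.

The main theorem of del Barrio and Matrán [11] says that, for $P$ uniform on $[0,1]^d$ and $\alpha\in(0,1)$,
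$$\mathcal W_p(\mathcal R_\alpha(P_n),P)=O_P(n^{-1/d})\quad\text{in every dimension.}\tag{1.1}$$
Equivalently, the variables
$$Z_n:=n^{p/d}\,\mathcal W_p^p(\mathcal R_\alpha(P_n),P)$$
are tight. This paper determines their limit and their fluctuations, under the following assumption.

**(A)** $P$ is supported on a compact convex set $\Omega_0$ with nonempty interior, and has there a measurable density $f$ with $0<\inf f\le\sup f<\infty$.

For all $d\ge1$, $p\ge1$ and $\alpha\in(0,1)$ we will show (Theorems 3.6 and 3.7) that
$$Z_n\to b_0\int_{\Omega_0}f^{1-p/d}\quad\text{a.s.},\qquad n\operatorname{Var}Z_n\to\sigma^2(P)\in(0,\infty),\tag{1.2}$$
with $b_0=b_0(d,p,\alpha)\in(0,\infty)$, and that
$$\sup_{t\in\mathbb R}\left|\Pr\left(\frac{Z_n-EZ_n}{\sqrt{\operatorname{Var}Z_n}}\le t\right)-\Phi(t)\right|\le\frac C{\sqrt n}.\tag{1.3}$$
In the setting of (1.1) the centering can be taken to be a polynomial in $n^{-1/d}$ (Theorem 3.8):
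$$\sqrt n\Big(Z_n-\sum_{0\le j\le d/2}b_jn^{-j/d}\Big)\to_w N(0,\tau^2),\qquad\tau^2>0.\tag{1.4}$$

To our knowledge, fluctuation results of this kind were available only at the two ends of the range of $\alpha$. Full trimming, $\alpha=1$, is random quantization, whose cost is asymptotically normal (Yukich [24]). For $\alpha=0$, $p=2$ and the flat torus, Feng and Mordant [13] found non-Gaussian limits in dimensions $2$ and $3$, and a Gaussian limit with an extra logarithm in the variance in dimension $4$. For $d\ge5$, Feng [12] obtained the order of the variance and a central limit theorem. By (1.2) and (1.3), any positive amount of trimming removes this dependence on the dimension.

Del Barrio and Matrán observed that, as far as rates go, incomplete transportation behaves like a local problem. We prove that it is local in a quantitative sense. The dual problem attaches a price to each sample point, and the price vanishes at points whose capacity is not exhausted. Infinitesimal changes of such prices are governed by a weighted graph Laplacian (Kitagawa, Mérigot and Thibert [19]), and Feng's proof rests on the associated random walk. Here the points of zero price act as absorbing sites. We exploit this without linearizing, by adapting De Giorgi's level set arguments [10] and Widman's hole-filling [23] to the difference of two optimal solutions. Once locality is established, we follow the add-one-cost approach of Penrose and Yukich [21] and apply the normal approximation method of Chatterjee [8], in the form given by Lachièze-Rey and Peccati [20]. Our estimates are not uniform as $\alpha\to0$, and we do not treat two-sample matching.

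Section 2 reviews earlier work on the mean cost and collects the tools we need. Section 3 proves locality and then the limit theorems.

We write $B(x,r)$ for the closed ball, $\omega_d$ for the volume of the unit ball, $|G|$ for the Lebesgue measure of a set $G$, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. If $\eta$ is a finite set, $\eta(G)$ is the number of its points in $G$. The standard normal distribution function is $\Phi$, and $\to_w$ denotes convergence in law.

## 2. Preliminary results

For $\alpha=0$ and the uniform law, convergence of the rescaled mean cost is due to Goldman and Trevisan [16] for $d\ge3$. The planar case is treated by Ambrosio, Stra and Trevisan [3] and Armegioiu et al. [4]. For $\alpha=1$, see Graf and Luschgy [15] and Cohort [9]. When supply and demand are unbalanced, Kanoria [18] bounds the expected cost of two-sample matching for $p=1$. Huesmann and Sturm [17] obtain a limiting mean cost and an optimal stationary solution when Lebesgue measure is the marginal in excess. The convergence of $EZ_n$ for uniform $P$ is close in spirit to these results; our main concern is the fluctuations.

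It is convenient to rescale so that the points have density of order one. Put $\kappa=1/(1-\alpha)>1$ and fix $\Lambda\ge1$. A *source* is a measure $\mu$ on a compact convex set $\Omega$, with density in $[1/\Lambda,\Lambda]$, such that
$$\mu(B(x,r))\ge r^d/\Lambda\qquad(x\in\Omega,\ 0<r\le\operatorname{diam}\Omega).$$
We also require $\operatorname{diam}\Omega$ to be large enough that $\operatorname{diam}\Omega\ge4$ and $\kappa(\mu(\Omega)-3)>\mu(\Omega)$. Constants $c,C$ depend only on $d,p,\alpha,\Lambda$ and on the order of any moment involved.

A finite set $\eta\subset\Omega$ is *feasible* if $\kappa\,\eta(\Omega)>\mu(\Omega)$. In that case let
$$F(\eta)=\min\int|x-y|^p\,d\pi(x,y),$$
over measures $\pi$ on $\Omega\times\eta$ with first marginal $\mu$ and with *loads* $\pi(\Omega\times\{y\})\le\kappa$.

Under (A), set $L=n^{1/d}$, $Y_i=LX_i$ and $\mu_n(dx)=f(x/L)\,dx$ on $L\Omega_0$. Then $\mu_n$ has mass $n$. By convexity of $\Omega_0$, it is a source for large $n$, with $\Lambda$ independent of $n$. For this source,
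$$nZ_n=F(\{Y_1,\dots,Y_n\}).\tag{2.1}$$

The following form of duality is standard; compare Bansil and Kitagawa [5].

**Lemma 2.1.** *For feasible $\eta$ there are prices $\psi:\eta\to[0,\infty)$ and a Borel map $T:\Omega\to\eta$ such that*
$$u(x):=\min_{y\in\eta}\big(|x-y|^p+\psi(y)\big)=|x-Tx|^p+\psi(Tx)\quad\text{for all }x\in\Omega,\tag{2.2}$$
$$\mu(T^{-1}y)\le\kappa,\quad\text{with equality if }\psi(y)>0,\tag{2.3}$$
$$F(\eta)=\int u\,d\mu-\kappa\sum_{y\in\eta}\psi(y).\tag{2.4}$$
*The prices are unique and measurable in $\eta$, and $0\le u\le(\operatorname{diam}\Omega)^p$.*

*Proof.* Introduce multipliers $\psi\ge0$ for the load constraints. By the minimax theorem, $F(\eta)$ is the supremum over $\psi\ge0$ of the right side of (2.4). Feasibility makes this expression tend to $-\infty$ as $\max\psi\to\infty$, so a maximizer exists. Equality of the primal and dual values forces an optimal $\pi$ to send each $x$ to minimizers in (2.2), and to give load $\kappa$ to each point of positive price.

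Partition $\Omega$ according to the set of minimizers in (2.2). Since $\mu$ has no atoms, each part can be split among its minimizers in the same amounts as under $\pi$. This defines $T$. Some $y_0$ has load less than $\kappa$. Hence $\psi(y_0)=0$, which gives the bound on $u$.

If $\psi'$ is another maximizer, then $u(x)-u'(x)=\psi(y)-\psi'(y)$ for $\pi$-a.e. $(x,y)$. Thus the continuous function $u-u'$ takes finitely many values and is constant. It vanishes at $y_0$. So $\psi=\psi'$ at points of positive load, and both vanish at the other points. Measurability follows from uniqueness of the maximizer. ∎

For infeasible $\eta$ we set $F$, $u$ and $\psi$ equal to zero. In all cases (2.4) can be written as
$$F(\eta)=\int_{\mathbb R^d}\xi(z)\,dz,\qquad\xi(z)=\xi(z;\eta):=\frac1{\omega_d}\Big(\int_{B(z,1)}u\,d\mu-\kappa\sum_{y\in\eta\cap B(z,1)}\psi(y)\Big).\tag{2.5}$$

We will use the inequalities of Chernoff, McDiarmid and Efron–Stein (see [6]), as well as the next result. It is Theorem 4.2 of [20], simplified by means of the inequalities of Jensen and Minkowski.

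**Theorem 2.2.** *Let $Y=(Y_1,\dots,Y_n)$ have independent coordinates in $\mathbb R^d$ and let $Y'$ be an independent copy. Let $Y^A$ be obtained by replacing $Y_i$ with $Y_i'$ for $i\in A$. Suppose that $0<s^2=\operatorname{Var}F(Y)<\infty$. For $j\notin A$ put $\Delta_jF(Y^A)=F(Y^A)-F(Y^{A\cup\{j\}})$, and define*
$$\Theta_A=\sum_{j\notin A}\Delta_jF(Y)\,\Delta_jF(Y^A),\qquad\Theta_A'=\sum_{j\notin A}\Delta_jF(Y)\,|\Delta_jF(Y^A)|.$$
*Then the Kolmogorov distance between $(F(Y)-EF(Y))/s$ and $N(0,1)$ is at most*
$$\frac1{2s^2}\sum_{A\subsetneq\{1,\dots,n\}}\frac{\sqrt{\operatorname{Var}\Theta_A}+\sqrt{\operatorname{Var}\Theta'_A}}{\binom n{\#A}(n-\#A)}+\frac1{s^3}\sum_{j=1}^n\|\Delta_jF(Y)\|_6^3 .$$

## 3. Limit theorems

By a *sample* for the source $\mu$ we mean the union of at most three fixed points of $\Omega$ and a random set. The random set is either a Poisson process of intensity $\mu$, or consists of $m$ i.i.d. points of law $\mu/\mu(\Omega)$, with $|m-\mu(\Omega)|\le3$. Chernoff's inequality gives, for each fixed $\epsilon>0$,
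$$\Pr\big(|\eta(G)-\mu(G)|>\epsilon\mu(G)\big)\le C_\epsilon e^{-c_\epsilon\mu(G)},\qquad\Pr\big(\eta(B(x,2))>t\big)\le Ce^{-t}.\tag{3.1}$$

We first bound prices and displacements. Both are controlled by the $\frac12$-Lipschitz function
$$U(z)=\max_{x\in\Omega}\big(u(x)-\tfrac12|x-z|\big),\qquad z\in\Omega.$$
Indeed, if $Tx=y$, then $|x-y|-1\le|x-y|^p\le u(x)\le U(y)+\frac12|x-y|$. Also, $\psi(y)\le u(x)$, and every point of positive price has a nonempty cell $T^{-1}y$. Therefore
$$u(x)\le U(x),\quad|x-Tx|\le U(x)+1,\quad T^{-1}y\subset B(y,2U(y)+2),\quad\psi(y)\le2U(y)+1.\tag{3.2}$$

**Lemma 3.1.** *For every sample, $z\in\Omega$ and $t>0$, we have $\Pr(U(z)>t)\le C\exp(-ct^{1/(2p)})$. Consequently $\sup_{z\in\mathbb R^d}\|\xi(z)\|_q\le C$ for every $q<\infty$.*

*Proof.* For each integer $1\le k\le2(\operatorname{diam}\Omega)^p$, put $\ell=k^{1/(2p)}$. Partition $\Omega$ into the Voronoi cells of a fixed maximal $\ell$-separated subset. These have diameter at most $2\ell$ and mass at least $c\ell^d$. Let $\kappa'=(1+\kappa)/2$, and let $E_k$ be the event that $\mu(Q)\le\kappa'\eta(Q)$ for all cells $Q$ meeting $B(z,4k)$. By (3.1), $\Pr(E_k^c)\le Ck^de^{-c\ell}$.

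Let $\eta$ be feasible, let $x_1$ attain the maximum defining $U(z)$, and put $H=u(x_1)\ge U(z)$. It suffices to show that $E_k$ fails for $k=\lceil H\rceil$ whenever $H$ exceeds a constant. The tail bound then follows by summing over $k\ge t$.

Suppose that $E_k$ holds. Since $U(z)\ge0$, we have $|x_1-z|\le2H$. By the choice of $x_1$, $u(x)\le H+\frac12|x-x_1|$ for all $x$. Hence $v(x):=u(x)-|x-x_1|$ satisfies
$$\{v\ge0\}\subset B(x_1,2H)\subset B(z,4k).$$
For $t\ge0$ define
$$V(t)=\mu\{v>t\},\qquad N(t)=\#\{y\in\eta:\psi(y)-|y-x_1|>t\}.$$
A point $y$ counted by $N(t+1)$ has load $\kappa$. Since $r^p-r\ge-1$, we have $v>t$ on $T^{-1}y$. Thus
$$\kappa N(t+1)\le V(t).$$
Now let $s=(2\ell)^p+2\ell\le C\sqrt k$. If $v(x)>t+s$, then by (2.2) every sample point in the Voronoi cell $Q$ containing $x$ is counted by $N(t)$. Thus
$$V(t+s)\le\kappa'N(t).$$
Taking $x=x_1$ in the same argument shows that $N(t)\ge1$ whenever $t+s<H$.

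The two inequalities give $N(t+s+1)\le(\kappa'/\kappa)N(t)$, and $N(1)\le V(0)\le Ck^d$. So $N(t)=0$ for some $t\le C\sqrt k\log k$. This forces $H\le C\sqrt k\log k$, which is false for large $k$.

The moment bound follows from (3.1), (3.2) and the Lipschitz property of $U$. ∎

We also need points of zero price to be present everywhere. Say that $(\mu,\eta)$ is *$K$-regular* on a ball $W$ if $\eta$ is feasible and, for every $x\in\Omega\cap W$:

- **(R1)** $U(x)\le K/3$;
- **(R2)** $\eta(B(x,1))\le K$;
- **(R3)** there is $y\in\eta\cap B(x,K^2)$ with $\psi(y)=0$ and $\eta(B(y,1/K))=1$.

We always take $K\ge K_0$, a sufficiently large constant. By (3.2), condition (R1) implies
$$u(x)\le K,\quad|x-Tx|\le K,\quad\psi(y)\le K,\quad T^{-1}y\subset B(y,K)\qquad(x\in\Omega\cap W,\ y\in\eta\cap W).\tag{3.3}$$

**Lemma 3.2.** *If $K^2\le R\le\operatorname{diam}\Omega$, a sample is $K$-regular on $B(z,R)$ with probability at least $1-CR^d\exp(-cK^{1/(2p)})$.*

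*Proof.* By (3.1), Lemma 3.1 and a covering with $CR^d$ unit balls, feasibility, (R1) and (R2) hold on $B(z,2R)$ with the stated probability.

For (R3), cover $\Omega\cap B(z,R)$ by $CR^d$ unit balls centered in this set. Let $x$ be one of the centers, $\ell=K^2-1$ and $M=\mu(B(x,\ell))\ge\ell^d/\Lambda$. Choose $\epsilon>0$ with $\kappa(1-3\epsilon)>1$. Except with probability $Ce^{-cM}$, the number $N$ of random points in $B(x,\ell)$ satisfies $|N-M|\le\epsilon M$. Condition on such a value of $N$; these points are then i.i.d.

Let $J$ count those that lie in $B(x,\ell-1)$ and have no other point of $\eta$ within distance $1/K$. A given point fails to be counted with probability at most
$$C\big(\ell^{d-1}+(N+3)K^{-d}\big)/M\le C/K.$$
Moving one point changes $J$ by at most $C$, because a ball of radius $1/K$ contains at most $3^d$ points that are $1/K$-separated. By McDiarmid's inequality, $J\ge(1-3\epsilon)M$ except with probability $Ce^{-cM}$.

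By (3.3), these $J$ points receive all their mass from $B(x,\ell+K)$. This ball has mass at most $M+CK\ell^{d-1}\le(1+C/K)M<\kappa J$. So one of the points has load less than $\kappa$, and its price is zero. ∎

The next lemma is the core of the paper. It is deterministic, and it makes no assumption on how the two problems are related outside $W$.

**Lemma 3.3.** *There is $a=a(d,p)\ge4$ with the following property. Let $R\ge K^a$ and $W=B(z,R)$. Suppose that $(\mu,\eta)$ and $(\mu',\eta')$ are $K$-regular on $W$, with $\Omega\cap W=\Omega'\cap W$ and $\eta\cap W=\eta'\cap W$. Then, with $\varepsilon=|\mu-\mu'|(W)$,*
$$|\xi(z)-\xi'(z)|\le K^aR^d\big(e^{-R/K^a}+\sqrt\varepsilon\big).$$

*Proof.* Take $z=0$ and write $B_r=B(0,r)$. We may assume that $\Omega$ meets $B_1$. In this proof, $X\lesssim Y$ means $X\le K^bY$ for some exponent $b=b(d,p)$; other constants are absorbed because $K\ge K_0$. By (R2), a ball of radius $3K^2$ inside $W$ contains $\lesssim1$ sample points.

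Put $w=\psi-\psi'$ on $\eta\cap W$ and $h=u-u'$ on $\Omega\cap W$. For $x\in\Omega\cap B_{R-K}$, both $Tx$ and $T'x$ belong to $\eta\cap W$. Using each as a competitor in the other problem gives
$$w(Tx)\le h(x)\le w(T'x).\tag{3.4}$$
Define
$$e(x)=w_+(T'x)-w_+(Tx)\ge0,\qquad S(r)=\sum_{y\in\eta\cap B_r}w_+(y)^2,$$
and fix $r$ with $1\le r\le R-2K^3$.

*Step 1: a Poincaré inequality.* We claim that
$$S(r)\lesssim\int_{B_{r+2K^2}}e\,d\mu.\tag{3.5}$$
Let $y_0\in\eta\cap B_r$ have $w(y_0)>0$, and let $G$ be the convex set $\Omega\cap B(y_0,2K^2)$. Since $\psi(y_0)>0$, the set $G_1=T^{-1}y_0\subset G$ has mass $\kappa$. By (3.4), $h\ge w(y_0)$ on $G_1$.

Next take $y_1\in B(y_0,K^2)$ as in (R3), and put $G_0=\Omega\cap B(y_1,1/(2K))$. On $G_0$, the point $y_1$ is a nearest point of $\eta'$. Hence $u(x)\le|x-y_1|^p\le u'(x)$, that is, $h\le0$ on $G_0$. Note that $|G_0|\,|G_1|\gtrsim1$.

There are $\lesssim1$ sample points in $B(y_0,3K^2)$. So some interval $(t,t+\theta)\subset(0,w(y_0))$, with $\theta\gtrsim w(y_0)$, contains none of their values of $w$. By (3.4),
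$$e\ge\theta\quad\text{on }G_*:=\{x\in G:t<h(x)<t+\theta\}.$$
By (2.2) and (3.3), $h$ has Lipschitz constant $\lesssim1$ on $G$. Let $\tilde h=\min(\max(h,t),t+\theta)$. Integrating along segments in $G$, we get
$$\theta|G_0||G_1|\le\int_G\int_G|\tilde h(x)-\tilde h(x')|\,dx\,dx'\le2^d|G|\operatorname{diam}(G)\int_G|\nabla\tilde h|\lesssim|G_*|\lesssim\frac1\theta\int_Ge\,d\mu.$$
Thus $w(y_0)^2\lesssim\int_Ge\,d\mu$. Each $x$ lies in $\lesssim1$ of the sets $G$, so summing over $y_0$ gives (3.5).

*Step 2: a balance of mass.* Let $A$ be any set with
$$\eta\cap B_{r+3K^2}\subset A\subset\eta\cap B_{r+6K^2}.\tag{3.6}$$
If $y\in A$ and $w(y)>0$, then $\mu'(T'^{-1}y)\le\kappa=\mu(T^{-1}y)$. Multiply by $w(y)\le K$, sum over these $y$, and replace $\mu'$ by $\mu$. This gives
$$\int_{\{T'\in A\}}w_+(T'x)\,d\mu\le K\varepsilon+\int_{\{T\in A\}}w_+(Tx)\,d\mu.$$
Subtract $\int_{\{T'\in A\}}w_+(Tx)\,d\mu$ from both sides. Since $T'x\in A$ for $x\in\Omega\cap B_{r+2K^2}$, (3.5) yields
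$$S(r)\lesssim\varepsilon+I(A),\qquad I(A):=\int_{\{T\in A,\ T'\notin A\}}w_+(Tx)\,d\mu.\tag{3.7}$$

*Step 3: the mass exchanged between two points.* Suppose $(d,p)\ne(1,1)$. We claim that, for $y,y'\in\eta\cap B_{r+K^3}$ with $\ell:=|y-y'|\ge1/K$,
$$\mu\{T=y,\ T'=y'\}\lesssim\big(w(y')-w(y)\big)_+.\tag{3.8}$$
We may assume that the set is nonempty, so that $\ell\le2K$. Write $s=|x-y|$, $s'=|x-y'|$ and $g(x)=s^p-s'^p$. By (2.2), the set is contained in
$$\Sigma=\{x\in B(y,K):t_1\le g(x)\le t_2\},\qquad t_1=\psi'(y')-\psi'(y),\quad t_2=\psi(y')-\psi(y).$$
Here $t_2-t_1=w(y')-w(y)$. Let $\partial$ denote differentiation in the direction $(y'-y)/\ell$. By Fubini's theorem, it suffices to show that $\partial g\ge0$ everywhere and $\partial g\gtrsim1$ on $\Sigma$, apart from the line through $y$ and $y'$ when $p=1$.

If $p>1$, the standard monotonicity inequality for $x\mapsto|x|^{p-2}x$ gives
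$$\partial g=\frac p\ell\big\langle s^{p-2}(x-y)-s'^{\,p-2}(x-y'),\,y'-y\big\rangle\ge c\,\ell\,(s+s')^{p-2}.$$
This is $\gtrsim1$ on $\Sigma$, where $1/K\le s+s'\le4K$.

If $p=1$ and $d\ge2$, let $\vartheta$ be the angle between $x-y$ and $x-y'$. Let $\varrho$ be the distance from $x$ to the line through $y$ and $y'$, so that $ss'\sin\vartheta=\ell\varrho$. Then
$$\ell^2-g^2=2ss'(1-\cos\vartheta)\ge\frac{\ell^2\varrho^2}{ss'},\qquad\partial g=\frac{(s+s')(1-\cos\vartheta)}\ell\ge\frac{\ell^2-g^2}{2s\ell}.\tag{3.9}$$
So it is enough to check that $\ell^2-t_i^2\gtrsim1$ for $i=1,2$. This is clear if $t_2=0$. If $t_2<0$, then $\psi(y)>0$, and $T^{-1}y\subset B(y,K)$ has mass $\kappa$. Since $d\ge2$, this cell contains a point $x$ with $\varrho\gtrsim1$. At that point $g(x)\le t_2<0$, so by (3.9),
$$\ell^2-t_2^2\ge\ell^2-g(x)^2\gtrsim1.$$
If $t_2>0$, use the cell $T^{-1}y'$ instead. The same argument with $T'$ handles $t_1$. This proves (3.8).

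*Step 4: the choice of $A$.* We now find $A$ satisfying (3.6) and
$$I(A)\lesssim S(r+K^3)-S(r).\tag{3.10}$$

Suppose first that $(d,p)\ne(1,1)$. Join two points of $\eta\cap W$ if their distance is less than $1/K$. By (R2), this graph has no self-avoiding path with $\lfloor K\rfloor+1$ vertices. Hence its components have diameter at most $1$. Let $A$ be the union of the components that meet $B_{r+3K^2}$.

A pair $y=Tx\in A$, $y'=T'x\notin A$ contributing to $I(A)$ satisfies
$$1/K\le|y-y'|\le2K,\qquad y'\in B_{r+K^3}\setminus B_r,\qquad0<w(y)\le w(y').$$
By (3.8), its contribution is $\lesssim w(y')^2$. Each $y'$ occurs in $\lesssim1$ pairs, and (3.10) follows.

Suppose now that $d=p=1$. By (R3), choose points $y_\pm$ with $\psi(y_\pm)=0$ within distance $K^2$ of $\pm(r+5K^2)$. If $\pm(r+5K^2)\notin\Omega$, put $y_\pm=\pm\infty$ instead. Let $A=\eta\cap(y_-,y_+)$.

Consider $x$ with $Tx\in A$ and $w(Tx)>0$. Then $x\in(y_-,y_+)$, since otherwise one of $y_\pm$ would be strictly cheaper than $Tx$. Also $h(x)>0$ by (3.4). For $x'$ between $x$ and $T'x$ we have
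$$u'(x')\le u'(x)-|x-x'|,\qquad u(x')\ge u(x)-|x-x'|,$$
so $h(x')>0$. On the other hand, $h(y_\pm)\le0$ when $y_\pm$ is finite, because $u(y_\pm)=0$. Hence $T'x\in A$, and $I(A)=0$.

*Step 5: iteration.* By (3.7) and (3.10), there is $M=K^b$ such that $S(r)\le M(\varepsilon+S(r+K^3)-S(r))$. That is,
$$S(r)\le\frac M{M+1}\big(\varepsilon+S(r+K^3)\big).$$
Apply this $\lfloor R/K^3\rfloor-2$ times, starting from $r=K^3$. Since $S(R)\lesssim R^d$, we obtain
$$S(K^3)\lesssim\varepsilon+R^d\exp\big(-R/(4MK^3)\big).$$
Exchanging the two problems gives the same bound for the negative part of $w$. Put $\delta=\max_{\eta\cap B_{K^3}}|w|$. By (3.4), $|h|\le\delta$ on $\Omega\cap B_1$. Then (2.5), (3.3) and (R2) give $|\xi(0)-\xi'(0)|\lesssim\delta+\varepsilon$. As $\varepsilon\le CR^d$, the lemma follows for large $a$. ∎

We return to random samples. Fix $0<\gamma<1/(4ap)$. From now on $\phi(r)$ denotes a function of the form $C\exp(-cr^\gamma)$, whose constants may change from line to line. The gain from an additional point is
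$$D_y(\eta)=F(\eta)-F(\eta\cup\{y\}).$$

**Lemma 3.4.** *Let $1\le q<\infty$.*

(i) *Let $\eta,\eta'$ be samples for sources $\mu,\mu'$, defined on one probability space. Let $W=B(z,R)$ with $1\le R\le\min(\operatorname{diam}\Omega,\operatorname{diam}\Omega')$, and suppose $\Omega\cap W=\Omega'\cap W$. Then*
$$\|\xi(z)-\xi'(z)\|_q\le\phi(R)+CR^{d+1}\big(|\mu-\mu'|(W)\big)^{1/2}+C\Pr(\eta\cap W\ne\eta'\cap W)^{3/(4q)}.$$

(ii) *For fixed $y,y'\in\Omega$, provided that all the sets involved are samples,*
$$\|\xi(z;\eta)-\xi(z;\eta\cup\{y\})\|_q\le\phi(|z-y|),\tag{3.11}$$
$$\|D_y(\eta)\|_q\le C,\qquad\|D_y(\eta)-D_y(\eta\cup\{y'\})\|_q\le\phi(|y-y'|).\tag{3.12}$$

*Proof.* For bounded $R$, (i) follows from Lemma 3.1. For large $R$ take $K=R^{1/(2a)}$. On the event that both samples are $K$-regular on $W$ and agree there, Lemma 3.3 bounds the difference by $R^{d+1}(e^{-\sqrt R}+\sqrt\varepsilon)$. On the complement, use Lemma 3.2 and the inequality $\|X1_E\|_q\le\|X\|_{4q}\Pr(E)^{3/(4q)}$, together with Lemma 3.1.

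Both terms in (3.11) vanish unless $B(z,1)$ meets $\Omega$. In that case apply (i) with $R=|z-y|-1$, or Lemma 3.1 if $|z-y|<2$. Integrating (3.11) over $z$ bounds $\|D_y(\eta)\|_q$.

By (2.5), the second difference in (3.12) is the integral of an alternating sum of four values of $\xi(z)$. Pairing these in the two possible ways bounds the $L^q$ norm of the integrand by $\phi(\max(|z-y|,|z-y'|))$. The integral of this function is at most $\phi(|y-y'|)$. ∎

We can now define the limiting constants. Let $\Pi^\lambda$ be a Poisson process of constant intensity $\lambda$ on $\mathbb R^d$. Consider the source $\lambda\,dx$ on $[-s,s]^d$ with the sample $\Pi^\lambda\cap[-s,s]^d$, enlarging $\Lambda$ if necessary. Denote the corresponding quantities by $F_s^\lambda$ and $\xi_s^\lambda$.

By Lemma 3.4(i), $\xi_s^\lambda(z)$ converges in $L^2$ as $s\to\infty$. The same holds when the origin is added to the sample. By (3.11) and dominated convergence, $D_0(\Pi^\lambda\cap[-s,s]^d)$ converges in $L^2$ to a function $D^\lambda(\Pi^\lambda)$. Lemma 3.4(i) and translation invariance also give
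$$\lim_{s\to\infty}(2s)^{-d}EF_s^\lambda=\lim_{s\to\infty}E\xi_s^\lambda(0).$$

For $\lambda=1$, call this limit $b_0$, and write $\Pi=\Pi^1$ and $D=D^1(\Pi)$. A dilation by $\lambda^{1/d}$ shows that
$$\lim_{s\to\infty}E\xi^\lambda_s(0)=b_0\lambda^{1-p/d},\qquad D^\lambda(\Pi^\lambda)=\lambda^{-p/d}D^1(\lambda^{1/d}\Pi^\lambda).\tag{3.13}$$
Give the points of $\Pi$ independent uniform marks in $(0,1)$, and let $\Pi_t$ be the set of points with mark at most $t$. Define
$$\beta=ED,\qquad\tau^2=\int_0^1\operatorname{Var}\big(E(D\mid\Pi_t)\big)\,dt.$$
The finite constants $b_0,\beta,\tau^2$ depend only on $d,p,\alpha$.

**Lemma 3.5.** *We have $b_0>0$ and $\tau^2>0$.*

*Proof.* Each unit of mass travels at least to the nearest sample point. Hence $b_0\ge E\operatorname{dist}(0,\Pi)^p>0$.

Let $B(0,r_0)$ have volume $1$, and suppose that $\Pi$ has no point in $B(0,r)$, where $r>r_0$. When the origin is added, the mass of $B(0,r_0)$ can be redirected to it. So $D\ge(r-r_0)^p-r_0^p$ a.s. on this event, which has positive probability. Thus $D$ is unbounded, and $\operatorname{Var}D>0$. By martingale convergence, $E(D\mid\Pi_t)\to D$ in $L^2$ as $t\uparrow1$. Therefore $\tau^2>0$. ∎

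These tools give the law of large numbers and the variance.

**Theorem 3.6.** *Assume (A), and let $d\ge1$, $p\ge1$, $\alpha\in(0,1)$. Then $Z_n\to b_0\int_{\Omega_0}f^{1-p/d}$ almost surely and in $L^2$, and*
$$n\operatorname{Var}Z_n\to\sigma^2(P):=\tau^2\int_{\Omega_0}f^{1-2p/d}+\beta^2\operatorname{Var}\big(f(X_1)^{-p/d}\big)>0.$$

*Proof.* We use the source $\mu_n$ and (2.1). Let $x$ be a Lebesgue point of $f$ in the interior of $\Omega_0$, and put $\lambda=f(x)$. After translation by $-Lx$, the measure $\mu_n$ converges to $\lambda\,dz$ in total variation on every ball.

Suppose $m_n/n\to t\in(0,1]$. By Poisson approximation of the binomial law, $m_n$ i.i.d. points of law $\mu_n/n$, translated by $-Lx$, can be coupled with $\Pi^{t\lambda}$ so that the two sets agree on any fixed ball with probability tending to one.

Let $\eta_n$ consist of $n$ or $n-1$ such i.i.d. points, coupled in this way with $\Pi^\lambda$. Apply Lemma 3.4(i), letting first $n\to\infty$ and then $R\to\infty$. For every $z$ we get
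$$\xi(Lx+z;\eta_n)-\xi_L^\lambda(z)\to0\quad\text{in }L^2.$$
The same holds when $Lx$ and $0$ are added to the respective samples. By (3.11) and dominated convergence,
$$D_{Lx}(\eta_n)\to D^\lambda(\Pi^\lambda)\quad\text{in }L^2.\tag{3.14}$$
In particular, by (2.5), (3.13) and bounded convergence,
$$EZ_n=\int E\xi(Lx;\eta_n)\,dx\to b_0\int_{\Omega_0}f^{1-p/d}.$$

Now write $nZ_n-nEZ_n=\sum_{k=1}^nM_k$, where the $M_k$ are the martingale differences obtained by revealing $Y_1,\dots,Y_n$ in turn. Put $\eta^k=\{Y_i:i\ne k\}$ and
$$H_k(x)=E\big(D_{Lx}(\eta^k)\mid Y_1,\dots,Y_{k-1}\big),\qquad\bar H_k=\int H_k\,dP.$$
Since $nZ_n=F(\eta^k)-D_{Y_k}(\eta^k)$, we have $M_k=\bar H_k-H_k(X_k)$. By (3.12), $\|M_k\|_4\le C$. Burkholder's inequality then gives $E(Z_n-EZ_n)^4\le Cn^{-2}$. This proves convergence in $L^2$ and, by the Borel–Cantelli lemma, almost surely.

For the variance, we start from
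$$EM_k^2=\int EH_k(x)^2\,dP(x)-(E\bar H_k)^2-\operatorname{Var}\bar H_k.\tag{3.15}$$
Replace $Y_i$ by an independent copy $Y_i'$, and condition on these two points. By (3.12), the variable $\int D_{Lx}(\eta^k)\,dP(x)$ changes in $L^2$ by at most
$$\int\big(\phi(|Lx-Y_i|)+\phi(|Lx-Y_i'|)\big)\,dP(x)\le C/n.$$
The Efron–Stein and Jensen inequalities give $\operatorname{Var}\bar H_k\le C/n$. By (3.13) and (3.14), $E\bar H_k\to\beta\int f^{1-p/d}$.

Finally, $EH_k(x)^2=E[D_{Lx}(\eta^k)D_{Lx}(\tilde\eta^k)]$, where $\tilde\eta^k$ keeps $Y_1,\dots,Y_{k-1}$ and resamples the other points. Take $k=\lceil tn\rceil$ with $0<t<1$. Couple the three independent groups of points with independent Poisson processes of intensities $t\lambda$, $(1-t)\lambda$ and $(1-t)\lambda$. Applying (3.14) to both factors, and then (3.13), we find
$$EH_k(x)^2\to f(x)^{-2p/d}\,E\big[E(D\mid\Pi_t)^2\big].$$
Since $n\operatorname{Var}Z_n=\int_0^1EM_{\lceil tn\rceil}^2\,dt$, bounded convergence in (3.15) gives
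$$n\operatorname{Var}Z_n\to(\tau^2+\beta^2)\int f^{1-2p/d}-\beta^2\Big(\int f^{1-p/d}\Big)^2=\sigma^2(P).$$
Positivity follows from Lemma 3.5. ∎

We come to the main result.

**Theorem 3.7.** *Assume (A), and let $d\ge1$, $p\ge1$, $\alpha\in(0,1)$. There are constants $C$ and $n_0$, depending on $P,p,\alpha$, such that (1.3) holds for all $n\ge n_0$. In particular,*
$$\sqrt n\,(Z_n-EZ_n)\to_wN(0,\sigma^2(P)).$$

*Proof.* We apply Theorem 2.2 to (2.1). By Theorem 3.6, $s^2\sim\sigma^2(P)\,n$. If $\eta$ is the configuration $Y^A$ with its $j$th point removed, then
$$\Delta_jF(Y^A)=D_{Y_j'}(\eta)-D_{Y_j}(\eta).\tag{3.16}$$
By (3.12), these variables have bounded moments of all orders. So the last term in Theorem 2.2 is $O(n^{-1/2})$. It remains to prove that, with $m=n-\#A$,
$$\operatorname{Var}\Theta_A+\operatorname{Var}\Theta_A'\le Cm.\tag{3.17}$$
Indeed, the first term in Theorem 2.2 is then at most $Cn^{-1}\sum_{m=1}^nm^{-1/2}\le Cn^{-1/2}$.

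Write either of the two sums as $\sum_{j\notin A}G_j$. Let $V\in\{Y_i,Y_i'\}$ be one of the $2n$ underlying variables. Let $\nabla_V$ denote the change caused by replacing $V$ with an independent copy $V^*$.

Fix $j,l\notin A\cup\{i\}$, possibly equal. Condition on the $\sigma$-field $\mathcal G$ generated by $V^*$ and the variables with indices $i,j,l$. All the configurations involved are then samples, with at most three fixed points. By (3.12) and (3.16), each factor of $G_j$ has conditional $L^4$ norm at most $C$. Replacing $V$ amounts at most to removing one point and adding another. So each factor changes, in conditional $L^4$ norm, by at most
$$\phi_j:=\sum_{y\in\{Y_j,Y_j'\}}\ \sum_{y'\in\{V,V^*\}}\phi(|y-y'|).$$
Therefore
$$E\big(|\nabla_VG_j\,\nabla_VG_l|\mid\mathcal G\big)\le C\phi_j\phi_l.$$
The densities of $Y_j$ and $Y_j'$ are at most $\Lambda/n$. Hence $E\phi_j^2\le C/n$, and $E\phi_j\phi_l\le C/n^2$ for $j\ne l$. The remaining term $\nabla_VG_i$ occurs only if $i\notin A$, and has bounded second moment. It follows that
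$$E\Big(\sum_{j\notin A}\nabla_VG_j\Big)^2\le C\Big(1_{\{i\notin A\}}+\frac mn+\frac{m^2}{n^2}\Big).$$
Summing over the $2n$ choices of $V$ and applying the Efron–Stein inequality proves (3.17). ∎

To finish, we go back to the uniform distribution on the cube. There, locality also determines the mean with an error smaller than the fluctuations.

**Theorem 3.8.** *Let $P$ be uniform on $[0,1]^d$, and let $p\ge1$, $\alpha\in(0,1)$. There are constants $b_1,\dots,b_d$, depending only on $d,p,\alpha$, such that*
$$EZ_n=\sum_{j=0}^db_jn^{-j/d}+O(n^{-2/3}).$$
*Consequently, (1.4) holds.*

*Proof.* Let $g_L(z)=E\xi(z)$ for Lebesgue measure on $[0,L]^d$ with a Poisson sample. Take $R=(\log n)^{2/\gamma}$. By Le Cam's inequality, this sample can be coupled with $\{Y_1,\dots,Y_n\}$ so that they agree on a given ball $B(z,R)$ except with probability $CR^{2d}/n$. Lemma 3.4(i) with $q=1$, integrated over $z$, gives
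$$nEZ_n=\int g_L+O(n^{1/3})=2^d\int_{[-1,L/2]^d}g_L+O(n^{1/3}),\tag{3.18}$$
where the second equality uses the symmetry of the cube.

By Lemma 3.4(i) again, $g_L$ converges on $[-1,\infty)^d$ to a bounded function $g$, and $|g_L-g|\le\phi(L)$ on $[-1,L/2]^d$. Moreover, suppose that $z$ and $z'$ differ only in coordinate $i$, with $z_i,z_i'\ge s\ge0$. Translation invariance and the same lemma give $|g(z)-g(z')|\le\phi(s)$. So $g$ extends to $[-1,\infty]^d$, and $g(\infty,\dots,\infty)=b_0$.

Let $\mathcal E_i$ be the operator that sets $z_i=\infty$. Then
$$g=\sum_{I\subset\{1,\dots,d\}}g_I,\qquad g_I=\prod_{i\in I}(1-\mathcal E_i)\prod_{i\notin I}\mathcal E_i\,g.$$
Here $g_\emptyset=b_0$. For nonempty $I$, the function $g_I$ depends only on the coordinates in $I$, and $|g_I(z)|\le\phi(\max_{i\in I}(z_i)_+)$. Therefore
$$\int_{[-1,L/2]^d}g_L=b_0(L/2+1)^d+\sum_{I\ne\emptyset}(L/2+1)^{d-\#I}\int_{[-1,\infty)^I}g_I+O(1).$$
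Inserting this in (3.18) and dividing by $n=L^d$ gives the expansion. The terms with $j>d/2$ are $o(n^{-1/2})$, and $\sigma^2(P)=\tau^2$ when $f=1$. So (1.4) follows from Theorem 3.7. ∎
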